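\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\bv}{\mathbf v}
\newcommand{\Tg}{T_{\mathrm{gel}}}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem*{remark*}{Remark}

\title{A short proof of self-organized criticality\\
in the mean field forest fire model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
R\'ath and T\'oth proved that the cluster size distribution of the
Erd\H os--R\'enyi process with rare lightning has a deterministic limit,
which is critical at all times after gelation. We give a short,
self-contained proof. Large clusters are controlled by counting mergers.
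Uniqueness and criticality both follow from the fact that the
characteristics of the limiting equation touch the boundary without
crossing it. The moment assumption on the initial state is needed only to
describe the gelation time itself.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context}

The Erd\H os--R\'enyi random graph process is critical for a single instant,
after which a giant component takes over. In a forest fire model, in the
spirit of Drossel and Schwabl \cite{DS}, the growth of clusters is opposed by
rare lightning strikes, each of which destroys a whole cluster. One expects
the two effects to balance so that the system remains critical although no
parameter has been tuned. This is called \emph{self-organized criticality}.
For mean field models the following results are the closest to this paper.

\begin{enumerate}[--]
\item
B.~R\'ath and B.~T\'oth \cite{RT} introduce the forest fire model on the
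complete graph and prove that it is self-organized critical, provided that
the limiting initial cluster size distribution has a finite third moment.

\item
E.~Crane, N.~Freeman and B.~T\'oth \cite{CFT} show that the convergence in
\cite{RT} is locally uniform in time. They also describe the cluster of a
tagged vertex and give the characteristic curves a probabilistic meaning.

\item
E.~Crane, B.~R\'ath and D.~Yeo \cite{CRY} describe the graph through the
ages of its vertices, and extend the results of \cite{RT} to initial states
given by certain multitype branching processes. E.~Crane \cite{Cr} proves
that the resulting equation for the ages is well posed.

\item
In frozen percolation, burnt vertices are removed for good. This model is
treated by B.~R\'ath \cite{R}, and with a shorter proof by D.~Yeo
\cite[Chapter 4]{Y}. R.~Normand and L.~Zambotti \cite{NZ} solve its limiting
equation for general initial data. No mass is fed back into that system,
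and its equation can be solved explicitly.
\end{enumerate}

The limit theorems of \cite{CFT,CRY} build on the proof in \cite{RT}, and we
know of no other proof for the forest fire model. Our purpose is to give a
simpler one.

\subsection{The model}

We consider a random graph process on $n$ vertices, started from a given
graph. Every absent edge appears at rate $1/n$. Every vertex is struck by
lightning at rate $\lambda(n)$, and then all edges of its cluster (connected
component) are erased. Thus two distinct clusters $\cC,\cC'$ \emph{merge} at
rate $|\cC||\cC'|/n$, and a cluster $\cC$ \emph{burns} into singletons at rate
$\lambda(n)|\cC|$. We assume throughout that
\begin{equation}\label{regime}
\lambda(n)\to0,\qquad n\lambda(n)\to\infty .
\end{equation}

Let $v_{n,k}(t)$ be the fraction of vertices that lie in clusters of size $k$
at time $t$. The vector $\bv_n(t)=(v_{n,k}(t))_{k\ge1}$ belongs to the set
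$\cV_1$ of probability distributions on $\N=\{1,2,\dots\}$. Put
\[
Q_k(\bv):=\frac k2\sum_{l=1}^{k-1}v_lv_{k-l}-kv_k ,
\]
and note that $|Q_k|\le k$ on $\cV_1$. Without lightning, the limit of $\bv_n$
is governed by the coagulation equations
\begin{equation}\label{smol}
\dot v_k=Q_k(\bv),\qquad k\ge1,
\end{equation}
which determine $v_1,v_2,\dots$ successively. In the regime \eqref{regime} it
is governed by the \emph{critical forest fire equations}
\begin{equation}\label{cff}
\dot v_k=Q_k(\bv)\quad(k\ge2),\qquad\qquad \sum_{k\ge1}v_k=1 .
\end{equation}
By a \emph{solution} of \eqref{cff} we mean any measurable map
$\bv:[0,\infty)\to\cV_1$ such that $v_k(t)=v_k(0)+\int_0^tQ_k(\bv(s))\,ds$ for
all $k\ge2$ and $t\ge0$. No regularity of $v_1$ is assumed. The initial
moments and the \emph{gelation time} are
\[
m_j:=\sum_{k\ge1}k^jv_k(0)\in[1,\infty],\qquad \Tg:=1/m_1\in[0,1].
\]

As in \cite{RT}, we regard $\bv_n(\cdot)$ as an element of the space $\cE$ of
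paths whose components have locally bounded variation. Given convergence of
the initial values, convergence in $\cE$ means weak convergence of the signed
measures $dv_k$ on compact time intervals, for each $k$. We take
right-continuous paths. The limit will be continuous, so the left-continuous
convention of \cite{RT} leads to the same statements.

\subsection{The main results}

\begin{theorem}\label{thm:eq}
For every $\bv(0)\in\cV_1$ the equations \eqref{cff} have exactly one
solution. Its components are continuous, and the following hold.
\begin{enumerate}[(i)]
\item On $[0,\Tg]$ it agrees with the solution of \eqref{smol}.
\item There is a positive, locally Lipschitz function $\varphi$ on
$(\Tg,\infty)$ such that, for every $t$ in this interval,
\begin{align}
\dot v_1(t)&=-v_1(t)+\varphi(t),\label{v1}\\
\sum_{l\ge k}v_l(t)&\sim\sqrt{\frac{2\varphi(t)}{\pi}}\;k^{-1/2}
\qquad(k\to\infty).\label{tail}
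\end{align}
\item If $m_3<\infty$, then (ii) holds on the closed half-line $[\Tg,\infty)$,
with the right derivative in \eqref{v1} at $t=\Tg$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:conv}
Assume \eqref{regime}, and let $\bv_n(0)\to\bv(0)\in\cV_1$ component-wise.
Let $\bv(\cdot)$ be the solution of \eqref{cff} started from $\bv(0)$. Then the
law of $\bv_n(\cdot)$ on $\cE$ converges weakly to the Dirac measure at
$\bv(\cdot)$, and for all $k\in\N$ and $T<\infty$
\[
\sup_{t\le T}|v_{n,k}(t)-v_k(t)|\to0\quad\text{in probability.}
\]
\end{theorem}

For $m_3<\infty$ these are Theorems 1 and 2 of \cite{RT}, with the uniformity
in time from \cite{CFT}. The proof differs from the original in three places.

\begin{enumerate}[--]
\item
In \cite{RT} a giant component is excluded by combining estimates for the
limiting equation, random characteristics and the growth of a tagged cluster.
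Here it is excluded by counting mergers (Lemma \ref{lem:count}). No space of
flows is needed to pass to the limit.

\item
In \cite{RT} criticality is obtained from a bootstrap of estimates near the
singularity of the generating function. We label the characteristics by
their starting points and continue them after they reach the boundary. They
then depend smoothly on the label and never cross the boundary (Proposition
\ref{prop:touch}). The singularity becomes a nondegenerate minimum, from
which $\varphi$ can be read off.

\item
In \cite{RT} uniqueness relies on these estimates and on the Lipschitz
continuity of $\varphi$. Here it follows by comparing two functions whose
minima are both zero.
\end{enumerate}

Several ideas are borrowed. From \cite{RT} come the bound on the burnt mass
through the number of clusters, the Burgers equation and the integral
equation of its characteristics, the quantity $E$ in \eqref{E}, and the use
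of Gr\"onwall's lemma for the twice integrated burning rate. The truncated
mass in Lemma \ref{lem:count} is the test function used for gelation by
Escobedo, Mischler and Perthame \cite{EMP}; see \cite{FL} for related
estimates for particle systems. For the equation without feedback, the
analogue of Proposition \ref{prop:touch} is proved in \cite{NZ}. We use no
result of these papers. Besides standard facts of analysis and martingale
theory, we quote only Karamata's Tauberian theorem, stated in Subsection
\ref{ss:rate}.

\section{Coagulation and fragmentation}

In this section we show that the finite systems have limit points and that
these solve \eqref{cff}. We then rewrite \eqref{cff} in terms of a generating
function.

\subsection{The Markov process}

Write $X_n\approx Y_n$ if $\sup_{t\le T}|X_n(t)-Y_n(t)|\to0$ in probability for
every $T$. Suppose that a process $X_n$ changes only at mergers and fires, by
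an amount that is determined by the transition and is uniformly $O(1/n)$. Its
\emph{drift} is the sum, over the possible transitions, of rate times
increment. The total rate of transitions is $O(n)$, so $X_n(t)-X_n(0)$ minus
the integrated drift is a martingale with second moment $O(t/n)$. By Doob's
inequality,
\begin{equation}\label{doob}
X_n(t)\approx X_n(0)+\int_0^t(\text{drift of }X_n)\,ds .
\end{equation}

Let $nr_n(t)$ be the sum of the sizes of the non-singleton clusters burnt up
to time $t$. The process $v_{n,k}-\delta_{k,1}r_n$ has jumps of size at most
$2k/n$, and its drift is $Q_k(\bv_n)+O(k^2/n+k\lambda(n))$. The first error
arises because a cluster cannot merge with itself, and the second from fires
in clusters of size $k$. Hence, for each $k\ge1$,
\begin{equation}\label{approx1}
v_{n,k}(t)\approx v_{n,k}(0)+\int_0^tQ_k(\bv_n(s))\,ds+\delta_{k,1}r_n(t).
\end{equation}

\subsection{No giant component in the limit}

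Let $\theta_{n,K}:=\sum_{k\ge K}v_{n,k}$, and let $nM_{n,K}(t)$ be the number of
mergers up to time $t$ in which both clusters have size at least $K$.

\begin{lemma}\label{lem:count}
For every $K\ge1$ we have $KM_{n,K}\le2+M_{n,1}$ and $r_n\le2+2M_{n,1}$.
Moreover,
\begin{equation}\label{approx2}
M_{n,K}(t)\approx\frac12\int_0^t\theta_{n,K}(s)^2\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Let $nb_n(t)$ be the sum of $|\cC|-1$ over the clusters burnt up to time $t$,
so that $r_n\le2b_n$. The number of clusters lies in $[1,n]$. It drops by $1$
at a merger and grows by $|\cC|-1$ when $\cC$ burns. Hence $b_n\le1+M_{n,1}$.

The truncated mass $\sum_{\cC}\min(|\cC|,K)$ also lies in $[1,n]$. No merger
increases it, and a merger counted by $M_{n,K}$ decreases it by $K$. It grows
by at most $|\cC|-1$ when $\cC$ burns. Hence $KM_{n,K}\le1+b_n$, and both
inequalities follow.

Put $\sigma_n:=\sum_{\cC}(|\cC|/n)^2$. The drift of $M_{n,K}$ lies between
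$\frac12(\theta_{n,K}^2-\sigma_n)$ and $\frac12\theta_{n,K}^2$. In particular
$\E\,b_n(T)\le1+\E\,M_{n,1}(T)\le1+T/2$. The drift of $b_n$ equals
$n\lambda(n)(\sigma_n-1/n)$, so
\[
\E\int_0^T\sigma_n\,ds\le\frac Tn+\frac{1+T/2}{n\lambda(n)}\to0 .
\]
Now \eqref{approx2} follows from \eqref{doob}.
\end{proof}

Let $\bv_n(0)\to\bv(0)\in\cV_1$, and realize all the processes on one
probability space.

\begin{definition}
A sequence of sample paths, indexed by an infinite set of values of $n$, is
\emph{good} if along it the errors in \eqref{approx1} and \eqref{approx2} tend
to zero locally uniformly, for all $k$ and $K$.
\end{definition}

By a diagonal argument, every infinite set of values of $n$ has an infinite
subset along which the sample paths are almost surely good. The rest of the
proof is deterministic. Since $\theta_{n,1}=1$, along a good sequence we have
$M_{n,1}(T)\to T/2$, and so by Lemma \ref{lem:count}
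\begin{equation}\label{nogiant}
\limsup_n\int_0^T\theta_{n,K}(t)^2\,dt\le\frac{4+T}{K}.
\end{equation}

\begin{proposition}\label{prop:limit}
Every good sequence has a subsequence along which $v_{n,k}\to v_k$ locally
uniformly for $k\ge2$ and $v_{n,1}\to v_1$ in $L^1[0,T]$ for all $T$, where
$\bv(\cdot)$ is a solution of \eqref{cff} with initial value $\bv(0)$.
\end{proposition}

\begin{proof}
For $k\ge2$ the right side of \eqref{approx1} is $k$-Lipschitz. By the
Arzel\`a--Ascoli theorem there is a subsequence along which each $v_{n,k}$,
$k\ge2$, has a locally uniform limit $v_k$. \emph{Define}
$v_1:=1-\sum_{k\ge2}v_k$. By Fatou's lemma $v_1\ge0$, so $\bv(t)\in\cV_1$ for
all $t$, and the initial value is the prescribed one. For $K\ge2$,
\[
|v_{n,1}-v_1|\le\sum_{2\le k<K}|v_{n,k}-v_k|+\theta_{n,K}+\sum_{k\ge K}v_k .
\]
Integrate over $[0,T]$, let $n\to\infty$ and then $K\to\infty$. By
\eqref{nogiant} and dominated convergence, $v_{n,1}\to v_1$ in $L^1[0,T]$. As
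$Q_k$ is a polynomial in finitely many bounded components, we may pass to the
limit in \eqref{approx1} for each $k\ge2$.
\end{proof}

Every element of $\cV_1$ is a limit of initial states: take
$\lfloor nv_k(0)/k\rfloor$ clusters of size $k$ for each $k\ge2$ and leave the
other vertices isolated. Thus Proposition \ref{prop:limit} proves the
existence statement of Theorem \ref{thm:eq}.

\subsection{The Burgers equation}

From now on $\bv(\cdot)$ is an arbitrary solution of \eqref{cff}. Define the
burnt mass and the generating function by
\begin{equation}\label{defr}
r(t):=v_1(t)-v_1(0)+\int_0^tv_1(s)\,ds,\qquad
U(t,x):=1-\sum_{k\ge1}v_k(t)e^{-kx},
\end{equation}
and put $U_0:=U(0,\cdot)$. Dots denote derivatives in time, and primes denote
derivatives in the other variable. We have $U(t,0)=0$, and for $x>0$
\[
0<U<1,\qquad 0<U'\le1/x,\qquad U''<0 .
\]
For all $k\ge1$ we have $v_k(t)=v_k(0)+\int_0^tQ_k(\bv)\,ds+\delta_{k,1}r(t)$.
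Since $\sum_kQ_k(\bv)e^{-kx}=-UU'$, summing gives the Burgers equation
\[
U(t,x)=U_0(x)+\int_0^t(UU')(s,x)\,ds-e^{-x}r(t),\qquad x>0 .
\]
Letting $x\downarrow0$ we obtain, for $s\le t$,
\begin{equation}\label{flux}
r(t)-r(s)=\lim_{x\downarrow0}\int_s^t(UU')(u,x)\,du .
\end{equation}
So $r$ is nondecreasing. It is upper semicontinuous, because
$v_1=\inf_K(1-\sum_{k=2}^Kv_k)$ is, and hence it is right-continuous.
Integrals $\int_0^t\cdots dr$ are taken over $(0,t]$.

\section{Behavior at the boundary}

The goal of this section is to define the characteristics for all times and
to show that they never enter the half-line $x<0$.

\subsection{Characteristics}\label{ss:char}

For each label $a\ge0$ and \emph{all} $t\ge0$, define $\xi$ and $p$ by
\begin{equation}\label{system}
\xi(t,a)=a-\int_0^tp(s,a)\,ds,\qquad
p(t,a)=U_0(a)-\int_0^te^{-\xi(s,a)}\,dr(s).
\end{equation}
Eliminating $p$, this is the equation
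\begin{equation}\label{volterra}
\xi(t,a)=a-tU_0(a)+\int_0^t(t-s)e^{-\xi(s,a)}\,dr(s).
\end{equation}

Let us check that \eqref{volterra} is well posed on $[0,T]$. Any solution is
at least $-T$. So we may replace $e^{-y}$ by a positive smooth function $f(y)$
that has bounded derivatives and equals $e^{-y}$ for $y\ge-T$. For
$\xi_0\in C[0,T]$ consider the smooth map
\[
\xi\mapsto\xi_0(t)+\int_0^t(t-s)f(\xi(s))\,dr(s)
\]
of $C[0,T]$ into itself. Since $(t-s)e^{-L(t-s)}\le1/L$, it is a contraction in
the norm $\max_te^{-Lt}|\xi(t)|$ when $L$ is large. Its unique fixed point is a
$C^\infty$ function of $\xi_0$, by the implicit function theorem. Taking
$\xi_0(t)=a-tU_0(a)$, we see that $\xi(\cdot,a)$ and $p(\cdot,a)$, in the
uniform norm on $[0,T]$, are as smooth in $a$ as $U_0$ is. That is, they are
continuous on $[0,\infty)$ and $C^\infty$ on $(0,\infty)$, and they are $C^3$
on $[0,\infty)$ if $m_3<\infty$.

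\begin{lemma}\label{lem:char}
\begin{enumerate}[(i)]
\item If $y>0$ solves $\dot y(s)=-U(s,y(s))$ on $[0,t]$, in integral form, and
$a=y(0)$, then $y(s)=\xi(s,a)$ and $U(s,y(s))=p(s,a)$ for $s\le t$.
\item There is a nondecreasing function $\alpha$, with $0\le\alpha(t)\le t$,
such that $\xi(t,\cdot)$ is an increasing bijection of $[\alpha(t),\infty)$
onto $[0,\infty)$ and
\begin{equation}\label{param}
U(t,\xi(t,a))=p(t,a),\qquad a\ge\alpha(t).
\end{equation}
In particular $\xi(t,\alpha(t))=p(t,\alpha(t))=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply the product rule to each term $v_k(s)e^{-ky(s)}$ and sum over $k$.
The series converge geometrically, as $y$ is bounded away from zero. We get
\[
d\,U(s,y(s))=(UU'+U'\dot y)\,ds-e^{-y}\,dr=-e^{-y}\,dr .
\]
So the pair $y(s)$, $U(s,y(s))$ solves \eqref{system}.

(ii) Given $x>0$, solve $\dot y=-U(s,y)$ backwards from $y(t)=x$. The solution
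stays in $[x,x+t]$, where $U$ is Lipschitz in space, uniformly in time. It
therefore exists on $[0,t]$ and is unique, and $A_t(x):=y(0)$ is continuous and
strictly increasing in $x$. Thus $A_t$ maps $(0,\infty)$ onto
$(\alpha(t),\infty)$, where $\alpha(t):=A_t(0+)\in[0,t]$. By (i),
$\xi(t,A_t(x))=x$ and $p(t,A_t(x))=U(t,x)$. The endpoint is included by letting
$x\downarrow0$. Finally, $A_t(x)=A_s(y(s))>\alpha(s)$ for $s\le t$, so $\alpha$
is nondecreasing.
\end{proof}

\subsection{Bounds along the characteristics}

Differentiating \eqref{system} in $a>0$ gives
\begin{equation}\label{linear}
\xi'(t,a)=1-\int_0^tp'\,ds,\qquad
p'(t,a)=U_0'(a)+\int_0^t\xi'e^{-\xi}\,dr .
\end{equation}
A second differentiation gives $d\xi''=-p''\,dt$ and
$dp''=(\xi''-(\xi')^2)e^{-\xi}\,dr$. We apply the product rule to the Wronskian
$w:=\xi''p'-\xi'p''$; there are no jump terms, since $\xi'$ and $\xi''$ are
continuous in time. All terms but one cancel, and
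\begin{equation}\label{wronskian}
w(t,a)=-U_0''(a)+\int_0^t(\xi')^3e^{-\xi}\,dr .
\end{equation}

\begin{lemma}\label{lem:bounds}
For $t>0$ and $a>\alpha(t)$,
\[
U_0'(a)\le\frac1t,\qquad U_0'(a)\le p'(t,a)\le U_0'(a)+r(t),\qquad
w(t,a)\ge-U_0''(a).
\]
\end{lemma}

\begin{proof}
For $s\le t$ we have $a>\alpha(s)$, so $\xi(s,a)>0$ and $\xi'(s,a)\ge0$ by Lemma
\ref{lem:char}. The lower bounds on $p'$ and $w$ now follow from
\eqref{linear} and \eqref{wronskian}. In turn
$0\le\xi'(s,a)\le1-sU_0'(a)\le1$ for $s\le t$, which gives the other two
bounds.
\end{proof}

For $a>\alpha(t)$ put $h:=\xi'/p'$. Differentiating \eqref{param} we find
\begin{equation}\label{h}
h=\frac1{U'(t,\xi)}>0,\qquad (UU')(t,\xi)=\frac ph,\qquad h'=\frac{w}{(p')^2}.
\end{equation}
Fix $0<t_0<T$. By Lemma \ref{lem:bounds} there are constants $0<c<C<\infty$
such that
\begin{equation}\label{bounds}
c\le p'\le C,\quad w\ge c,\quad h'\ge c
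\qquad\text{for }t_0\le t\le T,\ \ \alpha(t)<a\le T+1 .
\end{equation}

\begin{lemma}\label{lem:lip}
The function $UU'$ is bounded on $[t_0,T]\times(0,1]$. The function $r$ is
Lipschitz on $[t_0,T]$ and absolutely continuous on $[0,T]$.
\end{lemma}

\begin{proof}
Each $x\in(0,1]$ equals $\xi(t,a)$ for some $a\in(\alpha(t),T+1]$. Since
$p(t,\alpha(t))=0$ and $h>0$, the bounds \eqref{bounds} give
$p\le C(a-\alpha(t))$ and $h\ge c(a-\alpha(t))$. So $UU'=p/h\le C/c$, and by
\eqref{flux} $r$ is Lipschitz on $[t_0,T]$. Absolute continuity on $[0,T]$
follows because $t_0>0$ is arbitrary and $r$ is monotone and continuous at $0$.
\end{proof}

In particular $v_1$ is continuous, and $p$ is continuous in time.

\subsection{No crossing of the boundary}

\begin{proposition}\label{prop:touch}
We have $\xi(t,a)\ge0$ for all $t,a\ge0$. Thus, for every $t$,
\begin{equation}\label{min}
\min_{a\ge0}\xi(t,a)=\xi(t,\alpha(t))=0 .
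\end{equation}
\end{proposition}

\begin{proof}
By \eqref{system}, $\dot\xi=-p$ is nondecreasing in time, so $\xi(\cdot,a)$ is
convex. It is therefore nonnegative as soon as $\xi$ and $p$ vanish at the
same time. For $a=0$ this happens at time $0$.

For $a>0$, solve $\dot y=-U(s,y)$ forwards from $y(0)=a$. By Lemma
\ref{lem:char}, $y=\xi(\cdot,a)$ as long as $y$ is positive. If it stays
positive forever, we are done. Otherwise $y(s)\downarrow0$ as $s$ increases to
some $\tau\in(0,\infty)$. By Lemma \ref{lem:lip},
$U(s,x)^2=2\int_0^xUU'=O(x)$ uniformly for $s$ near $\tau$. Hence
$p(s,a)=U(s,y(s))\to0$, and $\xi(\tau,a)=p(\tau,a)=0$.
\end{proof}

\begin{remark*}
The stationary solution illustrates the picture. There
$U=\sqrt{1-e^{-x}}$ and $r(t)=t/2$, and the characteristics are the curves
$t\mapsto2\log\cosh\frac{t-\tau}{2}$ with $\tau\ge0$.
\end{remark*}

\section{The critical forest fire equations}

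We now deduce the remaining statements from \eqref{min}.

\subsection{The gelation time}

\begin{lemma}\label{lem:gel}
For $t\le\Tg$ we have $r(t)=\alpha(t)=0$. For $t>\Tg$ we have $\alpha(t)>0$ and
\begin{equation}\label{critical}
\xi'(t,\alpha(t))=0 .
\end{equation}
\end{lemma}

\begin{proof}
The identity $p(t,\alpha(t))=0$ reads
$U_0(\alpha(t))=\int_0^te^{-\xi(s,\alpha(t))}\,dr(s)$. So $\alpha(t)=0$ if and
only if $r(t)=0$. If this holds at some $t>0$, then letting $a\downarrow0$ in
the first bound of Lemma \ref{lem:bounds} gives $m_1\le1/t$. The common zero
set of $\alpha$ and $r$ is thus an interval $[0,t_*]$ with $t_*\le\Tg$.

For $t>t_*$ the minimum in \eqref{min} is attained at the interior point
$\alpha(t)$, so \eqref{critical} holds. By \eqref{linear} and Lemma
\ref{lem:bounds}, whose bounds extend to $a=\alpha(t)$ by continuity,
\[
1=\int_0^tp'(s,\alpha(t))\,ds\le t\,(m_1+r(t)).
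\]
If $m_1<\infty$, letting $t\downarrow t_*$ gives $t_*\ge\Tg$. If $m_1=\infty$,
then $t_*=\Tg=0$ already.
\end{proof}

As long as $r=0$, \eqref{defr} says that $\dot v_1=-v_1=Q_1(\bv)$. This proves
Theorem \ref{thm:eq}(i).

\subsection{The burning rate}\label{ss:rate}

We use the following case of Karamata's Tauberian theorem
\cite[Section XIII.5]{F}. If $(v_k)\in\cV_1$ and
$1-\sum_kv_ke^{-kx}\sim\kappa\sqrt x$ as $x\downarrow0$, with $\kappa>0$, then
$\sum_{l\ge k}v_l\sim\kappa/\sqrt{\pi k}$ as $k\to\infty$.

\begin{proof}[Proof of Theorem \ref{thm:eq}(ii) and (iii)]
Let $I:=[\Tg,\infty)$ if $m_3<\infty$, and $I:=(\Tg,\infty)$ otherwise. Fix
$[t_0,T]\subset I$; in both cases $t_0>0$. By Subsection \ref{ss:char} and
Lemma \ref{lem:gel}, $\xi$ and $p$ are $C^3$ in $a\in[\alpha(t_0),\infty)$,
uniformly in $t\le T$. So \eqref{linear}, \eqref{wronskian} and \eqref{bounds}
extend to $a=\alpha(t)$ for $t\in[t_0,T]$. Also \eqref{critical} holds on all
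of $I$, because when $m_3<\infty$ we have $\xi'(\Tg,0)=1-\Tg m_1=0$.

Thus $p(t,\cdot)$ and $h(t,\cdot)$ both vanish at $\alpha(t)$, with positive
derivatives. By \eqref{h},
\begin{equation}\label{phi}
\varphi(t):=\lim_{x\downarrow0}(UU')(t,x)
=\frac{p'}{h'}(t,\alpha(t))=\frac{(p')^3}{w}(t,\alpha(t))>0 .
\end{equation}
Integrating in $x$ gives $U(t,x)\sim\sqrt{2\varphi(t)x}$, and the Tauberian
theorem gives \eqref{tail}. By \eqref{flux}, Lemma \ref{lem:lip} and bounded
convergence, $r(t)-r(s)=\int_s^t\varphi$ for $s,t\in[t_0,T]$. This yields
\eqref{v1} once we show that $\varphi$ is Lipschitz on $[t_0,T]$.

For $t_0\le s<t\le T$, by \eqref{bounds}, \eqref{linear} and \eqref{critical},
\[
c\,(\alpha(t)-\alpha(s))\le h(s,\alpha(t))\le\frac{\xi'(s,\alpha(t))}{c}
=\frac1c\int_s^tp'(u,\alpha(t))\,du\le\frac Cc\,(t-s).
\]
So $\alpha$ is Lipschitz. On the rectangle
$[t_0,T]\times[\alpha(t_0),\alpha(T)]$ the functions $p'$ and $w$ are Lipschitz
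in $a$, as $\xi$ and $p$ are $C^3$. They are Lipschitz in $t$ by
\eqref{linear}, \eqref{wronskian} and Lemma \ref{lem:lip}. Since
$w(t,\alpha(t))\ge c$, formula \eqref{phi} shows that $\varphi$ is Lipschitz.
\end{proof}

\begin{remark*}
By \eqref{h}, the function $E$ studied in \cite{RT} is
\begin{equation}\label{E}
E(t,\xi):=-\frac{U'(t,\xi)^3}{U''(t,\xi)}=\frac{(p')^3}{w}.
\end{equation}
Formulas \eqref{wronskian} and \eqref{phi} may also be compared with the
expression for $\varphi$ in \cite{CRY}, which involves the cube of the leading
eigenfunction of a branching operator.
\end{remark*}

\subsection{Uniqueness and convergence}

\begin{proof}[Proof of uniqueness in Theorem \ref{thm:eq}]
Take two solutions with the same initial value, and mark the objects belonging
to the second one with a tilde. Fix $T$ and put
\[
R(t):=\int_0^t(r-\wt r\,)\,ds,\qquad D:=\xi-\wt\xi,\qquad
\Delta(t):=|R(t)|+\max_{0\le a\le T}|D(t,a)| .
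\]
By Lemma \ref{lem:lip} the weight $\rho:=1+\frac{d}{dt}(r+\wt r\,)$ is
integrable on $[0,T]$. Let $G(t):=\int_0^t\Delta\rho\,ds$. Below $t,a\in[0,T]$,
and the constants $C_i$ do not depend on $t$ or $a$.

Fix $t$ and $a$, and let $g(s):=(t-s)e^{-\xi(s,a)}$. Subtracting the two copies
of \eqref{volterra} gives
\[
D(t,a)=\int_0^tg\,\ddot R\,ds
+\int_0^t(t-s)\big(e^{-\xi}-e^{-\wt\xi}\,\big)\,d\wt r .
\]
Since $\xi,\wt\xi\ge0$, the second integral is at most $TG(t)$ in absolute
value. In the first we integrate by parts twice. As $R(0)=\dot R(0)=g(t)=0$
and $\dot g(t)=-e^{-\xi(t,a)}$, it equals
$e^{-\xi(t,a)}R(t)+\int_0^t\ddot gR\,ds$. Here
\[
\ddot g=e^{-\xi}\big(-2p+(t-s)(p^2-e^{-\xi}\dot r)\big),
\]
so $|\ddot g|\le C_1\rho$. Therefore
\begin{equation}\label{key}
\big|D(t,a)-e^{-\xi(t,a)}R(t)\big|\le C_2G(t).
\end{equation}

By \eqref{min}, $D(t,\alpha(t))\le0\le D(t,\wt\alpha(t))$, so $D(t,\cdot)$
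vanishes at some $a\in[0,T]$. Using \eqref{key} at that point, and the
boundedness of $\xi$, we get $|R(t)|\le C_3G(t)$. Using \eqref{key} again, now
for every $a$, we get
\[
\Delta(t)\le C_4\int_0^t\Delta\rho\,ds .
\]
By Gr\"onwall's lemma $\Delta\equiv0$, so $r=\wt r$. Finally, $r$ determines
$v_1$ through \eqref{defr}, and then \eqref{cff} determines $v_2,v_3,\dots$ in
turn.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Take a good sequence of sample paths. By uniqueness, the convergence in
Proposition \ref{prop:limit} holds along the whole sequence. Then
\eqref{approx1} with $k=1$ and \eqref{defr} show that $r_n\to r$ in $L^1[0,T]$
for every $T$. These functions are nondecreasing and vanish at $0$, and $r$ is
continuous, so the convergence is locally uniform. By \eqref{approx1} again,
$v_{n,1}\to v_1$ locally uniformly as well.

The total variation of $v_{n,k}$ on $[0,T]$ is at most $2kM_{n,1}(T)+r_n(T)$,
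which is bounded along the sequence by Lemma \ref{lem:count}. It follows that
$\int_0^Tf\,dv_{n,k}\to\int_0^Tf\,dv_k$ for every continuous $f$: integrate by
parts if $f\in C^1$, and approximate uniformly in general.

So every good sequence converges to $\bv(\cdot)$ in $\cE$, and locally
uniformly in each component. Since every subsequence of the processes has a
further subsequence that is almost surely good, the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Cr}
E.~Crane: Well-posedness of the mean field forest fire age evolution equation.
arXiv:2007.05807 (2020).

\bibitem{CFT}
E.~Crane, N.~Freeman, B.~T\'oth: Cluster growth in the dynamical
Erd\H os--R\'enyi process with forest fires.
\emph{Electron. J. Probab.} \textbf{20}, no.~101, 1--33 (2015).

\bibitem{CRY}
E.~Crane, B.~R\'ath, D.~Yeo: Age evolution in the mean field forest fire model
via multitype branching processes.
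\emph{Ann. Probab.} \textbf{49}, 2031--2075 (2021).

\bibitem{DS}
B.~Drossel, F.~Schwabl: Self-organized critical forest-fire model.
\emph{Phys. Rev. Lett.} \textbf{69}, 1629--1632 (1992).

\bibitem{EMP}
M.~Escobedo, S.~Mischler, B.~Perthame: Gelation in coagulation and
fragmentation models.
\emph{Comm. Math. Phys.} \textbf{231}, 157--188 (2002).

\bibitem{F}
W.~Feller: \emph{An Introduction to Probability Theory and Its Applications},
Vol.~II, 2nd edition. Wiley (1971).

\bibitem{FL}
N.~Fournier, Ph.~Lauren\c cot: Marcus--Lushnikov processes, Smoluchowski's and
Flory's models.
\emph{Stochastic Process. Appl.} \textbf{119}, 167--189 (2009).

\bibitem{NZ}
R.~Normand, L.~Zambotti: Uniqueness of post-gelation solutions of a class of
coagulation equations.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{28}, 189--215
(2011).

\bibitem{R}
B.~R\'ath: Mean field frozen percolation.
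\emph{J. Stat. Phys.} \textbf{137}, 459--499 (2009).

\bibitem{RT}
B.~R\'ath, B.~T\'oth: Erd\H os--R\'enyi random graphs $+$ forest fires $=$
self-organized criticality.
\emph{Electron. J. Probab.} \textbf{14}, no.~45, 1290--1327 (2009).
arXiv:0808.2116.

\bibitem{Y}
D.~Yeo: \emph{Self-organised criticality in random graph processes}.
DPhil thesis, University of Oxford.

\end{thebibliography}

\end{document}
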